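# A short proof that invariants of reductive groups are computable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derksen and Kemper proved that there is an algorithm computing the invariant ring of a reductive group acting on an affine variety, in any characteristic. We give a short proof that treats all characteristics at once. It uses no separating invariants, inseparable closures or normalizations, and it proves Nagata's finiteness theorem along the way. It also applies to non-reduced algebras, which solves a problem posed by Derksen and Kemper.

## 1. Introduction

Let $K$ be an algebraically closed field. Algebras are commutative $K$-algebras, and $\otimes$ means $\otimes_K$. Let $G$ be a reductive group over $K$, not necessarily connected. An action of $G$ on $\operatorname{Spec}A$ is given by a homomorphism $\mu\colon A\to A\otimes K[G]$. We identify $A$ with $A\otimes 1$, so that
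$$A^G=\{a\in A:\mu(a)=a\}.$$

**Theorem.** *There is an algorithm which, given finite presentations of $K[G]$ and $A$ and the values of $\mu$ on the generators of $A$, computes a finite generating set of the algebra $A^G$.*

The only operations needed in $K$ are arithmetic and equality tests in the field generated by the coefficients of the input.

For reduced $A=K[X]$, the existence of such an algorithm is the main theorem of Derksen and Kemper [DK, §1]. They pose the non-reduced case as a problem at the end of [DK, §1.2]. Their separate results on unipotent groups are not considered here.

### Previous work

Nagata [N] proved that $A^G$ is finitely generated when $G$ is geometrically reductive, and Haboush [Ha] proved that all reductive groups are. Derksen [D] gave an algorithm for linearly reductive groups, which settles characteristic $0$. Kemper [K2] treated linear actions in characteristic $p$.

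The simplest proof I know for all affine varieties is that of [DK]. In characteristic $0$ it quotes [D]. In characteristic $p$ it embeds $X$ in a representation $V$ and then uses five ingredients:

1. Kemper's algorithm for homogeneous separating invariants of $V$ [K2].
2. The theorem that $K[V]^G$ is the inseparable closure of a graded separating subalgebra, which rests on a lemma of van der Kallen [vdK, Sublemma A.5.1].
3. The lifting of $p$-power powers of invariants from $X$ to $V$ [MFK, Lemma A.1.2].
4. An algorithm for the $p$-th root of a subalgebra of $K[X]$. This is the main technical step of [DK, §1], and it is iterated.
5. Nagata's theorem, to show that the iteration stops.

The 2024 survey [K4] describes the same route for linear actions. This route needs $A$ to be reduced, since otherwise a $p$-th root of an invariant need not be invariant. The alternative methods for infinite groups in [K3] work in the function field and assume that $X$ is irreducible. For finite groups, non-reduced algebras were treated by Kamke [Ka]; see also [K3].

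### What is new

We replace all five ingredients, and the separate treatment of characteristic $0$, by one stopping test. Given a finitely generated subalgebra $B\subseteq A^G$, the test certifies that every invariant is a polynomial of degree less than $d$ in fixed generators of $A$, with coefficients in $B$. Its correctness follows by taking leading forms. Its eventual success follows from the Artin–Rees lemma.

The result is a shorter proof of a stronger statement. I know of no earlier solution of the non-reduced problem for general reductive groups in positive characteristic. No claim is made about running time.

### What is assumed

We use textbook commutative algebra [E]: the basis theorem, the Nullstellensatz, the existence of associated primes, the Artin–Rees lemma, and normal forms and elimination by Gröbner bases. From invariant theory we use only geometric reductivity, on which ingredients 1, 3 and 5 above also depend.

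**Haboush's theorem** [Ha]. *If $u\neq0$ is a fixed vector in a finite-dimensional rational representation of $G$, then some homogeneous invariant polynomial of positive degree is nonzero at $u$.*

In characteristic $0$ this follows from complete reducibility. The disconnected case follows from the connected case by multiplying translates over $G/G^0$.

## 2. Two standard preliminaries

**Linear generators.** For $a\in A$ and $g\in G$, let $a^g\in A$ be the result of evaluating $\mu(a)$ at $g$. Write
$$\mu(a)=\sum_{k=1}^N w_k\otimes\varphi_k$$
with the $\varphi_k\in K[G]$ linearly independent. The vectors $(\varphi_k(g))_k$, for $g\in G$, span $K^N$. So the $w_k$ span the same space as the translates $a^g$.

Do this for each given generator of $A$, and choose a basis $x_1,\dots,x_n$ of the sum of the resulting spaces. This sum is $G$-stable and contains the given generators. Hence
$$A=K[x_1,\dots,x_n],\qquad \mu(x_i)=\sum_j x_j\otimes c_{ij}\quad\text{with } c_{ij}\in K[G]. \tag{1}$$
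The $x_i$ and $c_{ij}$ are found by linear algebra on normal forms. The matrices $(c_{ij}(g))$ define a representation of $G$ on $V=K^n$, and $f(x)\in A^G$ for every $f\in K[V]^G$.

**The nullcone.** By the basis theorem, the ideal of $K[V]$ generated by the homogeneous invariants of positive degree is generated by finitely many of them, say $f_1,\dots,f_r$. These appear only in the proof, and the algorithm need not know them.

**Lemma 1.** *If $v\in V$ and $f_1(v)=\dots=f_r(v)=0$, then $0\in\overline{Gv}$.*

*Proof.* Suppose not. Choose $h\in K[V]$ with $h(0)=0$ and $h=1$ on $Gv$. The translates of $h$ span a finite-dimensional representation $U$, and evaluation is an equivariant polynomial map $\varepsilon\colon V\to U^*$. Every translate of $h$ is $0$ at the origin and $1$ on $Gv$. So $\varepsilon(0)=0$, and $\varepsilon(v)$ is a nonzero fixed vector.

Composing $\varepsilon$ with the polynomial from Haboush's theorem gives an invariant that vanishes at $0$ but not at $v$. Its homogeneous components lie in $(f_1,\dots,f_r)$, a contradiction. ∎

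## 3. The stopping test

For any finitely generated algebra $S$ and any $z=(z_1,\dots,z_n)\in S^n$, put
$$y_i=\sum_j z_j\otimes c_{ij},\qquad E=S[y_1,\dots,y_n]\subseteq S\otimes K[G],\qquad \mathfrak n=\sum_i y_iE. \tag{2}$$
Thus $y$ is the translate of $z$ by a variable element of $G$. Note that $\mathfrak n$ is an ideal of the subalgebra $E$. It consists of the elements $H(y)$, where $H$ is a polynomial over $S$ without constant term.

A *point* of $S$ is an algebra homomorphism $\xi\colon S\to K$. It determines a vector $\xi(z)\in V$.

**Lemma 2.** *If $f_1(z)=\dots=f_r(z)=0$, then $S\cap\mathfrak n^d=0$ for all large $d$.*

*Proof.* The hypothesis and the construction (2) pass to every quotient of $S$; no action of $G$ on $S$ is involved. By Noetherian induction we may assume that $S\neq0$ and that the lemma holds for all proper quotients of $S$.

Choose $0\neq s\in S$ whose annihilator $P$ is prime. For all large $d$,
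$$S\cap\mathfrak n^d\subseteq sS\qquad\text{and}\qquad sE\cap\mathfrak n^d\subseteq s\mathfrak n .$$
The first inclusion follows from the lemma for $S/sS$. The second follows from the Artin–Rees lemma in the Noetherian ring $E$. So any element of $S\cap\mathfrak n^d$ can be written as
$$su=sH(y),$$
where $u\in S$ and $H$ is a polynomial over $S$ without constant term. Expanding in a $K$-basis of $K[G]$ shows that $u-H(y)\in P\otimes K[G]$.

Let $\xi$ be a point of $S$ vanishing on $P$. Put $v=\xi(z)$, and let $h\in K[V]$ be obtained by applying $\xi$ to the coefficients of $H$. Then
$$\xi(u)=h(gv)\qquad\text{for all }g\in G.$$
By Lemma 1 we have $0\in\overline{Gv}$, so $\xi(u)=h(0)=0$. This holds for every such $\xi$, so the Nullstellensatz gives $u\in P$. Hence $su=0$. ∎

Now let $B\subseteq A^G$ be a finitely generated subalgebra. Let $F_e\subseteq A$ be the $B$-module spanned by the monomials of degree at most $e$ in $x_1,\dots,x_n$. Thus $F_{-1}=0$, $F_0=B$ and $\bigcup_e F_e=A$. Form the associated graded algebra
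$$S_B=\bigoplus_{e\ge0}F_e/F_{e-1}=B[z_1,\dots,z_n],$$
where $z_i$ is the class of $x_i$ in $F_1/F_0$. Let $\mathfrak n_B$ be the ideal defined by (2) for $S_B$ and these $z_i$.

**Proposition 3.**

(a) *If $S_B\cap\mathfrak n_B^d=0$, then $A^G\subseteq F_{d-1}$.*

(b) *If $B$ contains $f_1(x),\dots,f_r(x)$, then $S_B\cap\mathfrak n_B^d=0$ for all large $d$.*

*Proof.* (a) The map $\mu$ is $B$-linear, so (1) gives $\mu(F_e)\subseteq F_e\otimes K[G]$. It therefore induces a homomorphism of $B$-algebras $\bar\mu\colon S_B\to S_B\otimes K[G]$ with $\bar\mu(z_i)=y_i$.

Let $a\in F_e\setminus F_{e-1}$ be invariant. Its class $\bar a\in F_e/F_{e-1}$ equals $H(z)$ for some homogeneous polynomial $H$ of degree $e$ over $B$. Since $\mu(a)=a$,
$$0\ne\bar a=\bar\mu(\bar a)=H(y)\in S_B\cap\mathfrak n_B^e .$$
Hence $e<d$.

(b) Let $e=\deg f_j\geq1$. Then $f_j(z)$ is the class of $f_j(x)$ in $F_e/F_{e-1}$. This class is zero because $f_j(x)\in B\subseteq F_{e-1}$. Now apply Lemma 2. ∎

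## 4. The algorithm and proof of the theorem

Compute generators as in (1). Then, for $d=1,2,3,\dots$, do the following.

1. Solve the linear system $\mu(a)=a$ on the $K$-span of the monomials of degree at most $d$ in the $x_i$. Let $B$ be the algebra generated by a basis of the solutions.
2. Test whether $S_B\cap\mathfrak n_B^d=0$. If not, go to the next $d$.
3. Output the generators of $B$, together with generators of the $B$-module $A^G\cap F_{d-1}$, and stop.

**Correctness.** If the test succeeds, then $A^G\cap F_{d-1}=A^G$ by Proposition 3(a). So the output generates $A^G$.

**Termination.** First apply both parts of Proposition 3 to $B'=K[f_1(x),\dots,f_r(x)]$. They show that $A^G$ is a submodule of a finitely generated module over the Noetherian ring $B'$. So $A^G$ is a finitely generated algebra, which proves Nagata's theorem.

It follows that step 1 gives $B=A^G$ for all large $d$. From then on, $S_B$ and $\mathfrak n_B$ do not change. By Proposition 3(b) for $B=A^G$, the test eventually succeeds.

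**Effectivity.** Step 1 is linear algebra on normal forms. Steps 2 and 3 use one standard operation [E, §15.10]. The kernel of a homomorphism
$$K[T_1,\dots,T_m]\to K[X_1,\dots,X_l]/I,\qquad T_i\mapsto q_i+I,$$
is the elimination ideal $(I,\,T_1-q_1,\dots,T_m-q_m)\cap K[T_1,\dots,T_m]$, which is read off from a Gröbner basis. So we can find a presentation of any subalgebra given by generators, and the kernel of any homomorphism between presented algebras.

For step 2, find a presentation of the Rees algebra
$$R=B[t,tx_1,\dots,tx_n]=\bigoplus_{e\ge0}F_et^e\subseteq A[t].$$
Then $S_B=R/tR$, and $z_i$ is the class of $tx_i$. Next find a presentation of the subalgebra $E\subseteq S_B\otimes K[G]$. Finally compute the kernel of $S_B\to E/\mathfrak n_B^d$, which is $S_B\cap\mathfrak n_B^d$.

For step 3, let $m_1,\dots,m_N$ be the monomials of degree less than $d$ in the $x_i$, and put $\delta_k=\mu(m_k)-m_k$. An element $\sum b_km_k$ with $b_k\in B$ is invariant exactly when $\sum b_k\delta_k=0$. This holds exactly when $\sum b_kT_k$ lies in the kernel $J$ of the $B$-algebra homomorphism
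$$B[T_1,\dots,T_N]\to(A\otimes K[G])[t],\qquad T_k\mapsto t\delta_k .$$
The ideal $J$ is homogeneous in the $T_k$ and is zero in degree $0$. So the degree-one components of any generating set of $J$ span its degree-one part over $B$. Substituting $m_k$ for $T_k$ in these components gives generators of $A^G\cap F_{d-1}$.

This proves the theorem. ∎

## 5. Examples and credits

**A torus.** Let $G=\mathbb G_m$, with $K[G]=K[\tau^{\pm1}]$, act on the polynomial ring $K[x_1,x_2]$ with weights $1$ and $-1$. At $d=2$ we have
$$B=K[x_1x_2],\qquad S_B=B[z_1,z_2]/(z_1z_2),\qquad y=(\tau z_1,\ \tau^{-1}z_2).$$
Since $y_1y_2=0$, no element of $\mathfrak n_B$ has a nonzero term of degree $0$ in $\tau$. So $S_B\cap\mathfrak n_B=0$, and $A^G=B$.

**Why powers of $\mathfrak n$ are needed.** In characteristic $p$, let $G=\mathbb Z/p$ act on $K[u]$ by $u\mapsto u+1$, and take $x=(1,u)$. Then $z_1=0$ and $y=z$, so $E=S_B$ and $\mathfrak n_B=(z_2)$. For $d<p$ we have $B=K$ and $S_B=K[z_2]$, and the test fails. For $d=p$ we have $B=K[u^p-u]$ and $S_B=B[z_2]/(z_2^p)$. The test now succeeds, although $S_B\cap\mathfrak n_B^{p-1}\neq0$.

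**Sources of the ideas.** The material of §2 is standard. Using invariants that define the nullcone to obtain module-finiteness goes back to Hilbert [Hi]. Passing to leading forms in order to land in the nullcone is the idea of the asymptotic cones of Borho and Kraft [BK]. For $S=K[V]$, the ideal $S\cap\mathfrak n$ is the one computed in Derksen's algorithm [D]. The Rees algebra $R$ appears in [DK, §1.3], following Vasconcelos, where it is normalized to compute an integral closure. Computing invariants as the kernel of a $B$-linear map, as in step 3, is Kemper's method for finite groups [K1].

The new step is to apply Derksen's construction to $S_B$ and to use the higher powers of $\mathfrak n$, as in Lemma 2 and Proposition 3.
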